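# Sandpile probabilities on isoradial graphs and on the kagome lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the one-site height distribution of the Abelian sandpile model at every vertex of an isoradial graph with bounded angles. It depends only on the rhombus angles at that vertex, and is given by explicit Pfaffians with elementary entries. The square, triangular and hexagonal lattices are three special cases. We also obtain the four height probabilities of the kagome lattice.

## 1 Introduction

The stationary measure of the Abelian sandpile model [1,2] is tied to uniform spanning trees by the burning algorithm [3]. Even so, the distribution of the height at one site is hard to obtain. The minimal height corresponds to a local event for the tree [4], but the other heights depend on its connectivity at large distances. On the square lattice, their probabilities were written as multiple integrals [5], conjectured in closed form [6], and eventually established in [7–9].

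Further results have come one lattice at a time. Poncelet and Ruelle [10] computed all one-site probabilities on the triangular and hexagonal lattices, extending [11], and Wilson [12] considered local events on the three regular lattices. These works use the line bundle technique of Kenyon and Wilson [9], in which a Green function derivative is evaluated through lattice symmetries. For other two-dimensional lattices, the exact results known to us concern the average height [13] and the minimal height. The latter was recently studied on periodic and isoradial graphs by Elvidge and Járai [14]. On the kagome lattice, Liu et al. [15] derived the height-one probability and estimated the others numerically.

In this paper we find the whole one-site distribution on all isoradial graphs with bounded angles, with no assumption of symmetry or periodicity. For instance, at a vertex with rhombus angles $2\theta_1,\dots,2\theta_d$, the mean height is
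$$\sum_{j=1}^d\tan\theta_j\Big(\frac58+\frac{\theta_j^2}{2\pi^2}\Big).$$
The result explains why $1/\pi$ occurs on the square and triangular lattices but not on the hexagonal one.

Two ingredients are needed. The first is a Pfaffian identity that replaces the predecessor diagrams of [10]; it is related to the annular grove formulas of [9,16]. The second is a closed form for a line bundle Green function. It builds on Kenyon's discrete exponentials [17] and on the multivalued discrete holomorphic functions of [18,19].

Section 2 defines the model and reduces the height distribution to spanning forests. Section 3 proves the Pfaffian identity on planar graphs. Isoradial graphs and the kagome lattice are treated in Sections 4 and 5, and Section 6 comments on the results. The Green function is computed in the appendix.

## 2 The Abelian sandpile model

Let $\mathcal G^*$ be a finite connected graph with a sink $s$ and positive edge conductances. We write $c(i,U)$ for the total conductance between a site $i$ and a set $U$, and $C_i=c(i,\mathcal G^*)$.

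To allow real conductances, we use Gabrielov's version of the model [20]. Stable heights are $\eta_i\in[0,C_i)$, and a toppling sends along each edge an amount equal to its conductance. In the burning test, only the sink is burnt initially, and $i$ may burn once $\eta_i\ge c(i,\text{unburnt sites})$. A stable configuration is *recurrent* if every site burns. The stationary measure is the normalized Lebesgue measure on recurrent configurations.

For integer conductances, $h_i=\lfloor\eta_i\rfloor+1$ is the usual stationary sandpile on the corresponding multigraph. Multiplying all conductances by a constant only rescales the heights.

Fix a site $v$ whose edges have conductances $c_1,\dots,c_d$. The weight of a forest is the product of its conductances. Consider the spanning forests with two trees, one containing $v$ and the other $s$. For $\emptyset\ne I\subset\{1,\dots,d\}$, let $\mu(I)$ be the weight of those in which $I$ is exactly the set of edges at $v$ joining the two trees, divided by the weight of all spanning trees. With $c(I)=\sum_{j\in I}c_j$, the density of $\eta_v$ is
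$$\sum_{I\neq\emptyset}\mu(I)\,\mathbf 1\big[C_v-c(I)\le\eta<C_v\big].\tag{2.1}$$

This is the weighted form of Priezzhev's formula [5]. To prove it, burn as much as possible without burning $v$. A configuration is recurrent, with burnt set $U$ and unburnt set $W$, exactly when:

- the heights $\eta_i-c(i,W)$ are recurrent on the graph induced on $U$;
- the heights on $W\setminus\{v\}$ are recurrent on the graph induced on $W$, with sink $v$;
- $\eta_v\ge c(v,W)$.

Every spanning tree splits uniquely into a two-tree forest and the first edge of the path from $v$ to $s$. By induction on the number of vertices, the volume of the recurrent set therefore equals the weight of spanning trees. The three conditions then give (2.1).

We shall compute the quantities
$$q(J)=\prod_{j\in J}c_j\,\sum_{I\supset J}\mu(I),\qquad J\neq\emptyset.$$
They determine $\mu$ by inclusion–exclusion, and (2.1) becomes
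$$\mathbb E\,e^{t(C_v-\eta_v)}=\frac1t\sum_{J\ne\emptyset}q(J)\prod_{j\in J}\frac{e^{tc_j}-1}{c_j}.\tag{2.2}$$
If all $c_j$ equal $c$, the probabilities $\mathbb P_a$ of the integer height $h_v=\lfloor\eta_v/c\rfloor+1$ satisfy
$$\sum_{a=1}^d\mathbb P_a\,t^{d-a}=\sum_{k=1}^dS_k\,(t-1)^{k-1},\qquad S_k=c^{1-k}\sum_{|J|=k}q(J).\tag{2.3}$$
In particular $S_1=1$ and $S_2=d-\mathbb E h_v$.

## 3 Spanning tree probabilities

### 3.1 Cycles on the dual graph

Let $\mathcal G^*$ now be planar, with $s$ at infinity. Its dual $\mathcal H$ carries the inverse conductances, and $w(\cdot)$ denotes their product over a set of edges. The faces around $v$, assumed distinct, are $f_1,\dots,f_d$ in counterclockwise order, with $f_0=f_d$. The edge $e_j=f_jf_{j+1}$ is dual to the $j$th edge at $v$.

Let $g^f$ be the Green function of $\mathcal H$ with a Dirichlet condition at a vertex $f$, and set $D_f(K)=\det g^f|_{K\setminus\{f\}}$ for a finite vertex set $K$. This determinant is a product of diagonal values of Green functions with more and more Dirichlet vertices. Hence $D_f(K\cup K')\le D_f(K)D_f(K')$ for disjoint $K,K'$.

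We use the standard loop-erasure formula [21]. The random walk from $p$, stopped at $f$, has loop erasure $\ell$ with probability $w(\ell)D_f(\ell)$. Likewise, the walks with loop erasure $\ell$ contribute $w(\ell)D_f(\ell)$ to $g^f(p,p')$.

A two-tree forest is dual to a spanning unicycle whose cycle surrounds $v$ and contains $e_j$ exactly when $j\in I$. For any $j\in J$, the matrix-tree theorem thus gives
$$q(J)=\sum_{\gamma}w(\gamma\setminus J)\,D_{f_j}(\gamma),\tag{3.1}$$
where $\gamma$ runs over the simple cycles that surround $v$ and contain the edges indexed by $J$.

Consider next an infinite planar graph with recurrent dual. We exhaust it by finite connected sets with connected complement, the complement being wired to the sink. Up to a constant factor, (3.1) is the probability of an event for the loop-erased walk from $f_{j+1}$ to $f_j$. This walk is almost surely finite, so $q(J)$ converges, and the limit is (3.1) on the infinite dual. The law of $\eta_v$ therefore converges too. From now on, $\mathcal H$ is finite or recurrent.

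### 3.2 The line bundle Green function

Draw a zipper from $v$ to infinity with parallel transport $z=e^{\mathrm i\varepsilon}$, $0<\varepsilon<2\pi$, and write $z^x=e^{\mathrm i\varepsilon x}$. The line bundle Laplacian $\mathbf\Delta$ [22] acts on functions on the cyclic cover of $\mathcal H$ that are multiplied by $z$ after a counterclockwise turn around $v$. We let $f_j$, $j\in\mathbb Z$, denote the successive lifts of the faces. A walk that ends $n$ sheets above its nominal endpoint receives the phase $z^n$.

Let $\mathbf g^f$ be the twisted version of $g^f$. Let $\mathbf h^f(p)$ be the expected phase of the walk from $p$ stopped at $f$, and define
$$\mathbf G(p,p')=\mathbf g^f(p,p')+\frac{\mathbf h^f(p)\,\overline{\mathbf h^f(p')}}{\mathbf\Delta\mathbf h^f(f)}.\tag{3.2}$$
By reversibility, the denominator is a constant times $\mathbb E[1-\cos n\varepsilon]$, where $n$ is the winding of an excursion from $f$. It is positive and tends to $0$ with $\varepsilon$.

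The function $\mathbf G(\cdot,p')$ is bounded and solves $\mathbf\Delta\mathbf G=\delta_{p'}$. It is the only such function: by optional stopping, a bounded harmonic function is a multiple of $\mathbf h^f$, hence zero. For infinite $\mathcal H$, dominated convergence in (3.2) shows that $\mathbf G$ is the limit of the Dirichlet Green functions of finite subgraphs.

As $\varepsilon\to0$, the Hermitian matrix $\mathbf G_{jl}=\mathbf G(f_j,f_l)$ admits an expansion
$$\mathbf G_{jl}=\chi_j\bar\chi_l\Big[\Lambda_\varepsilon-A_{jl}+o(1)+\mathrm i\varepsilon\big(\kappa_{jl}+o(1)\big)\Big],\qquad\chi_j=(1+o(1))\,z^{x_j+o(1)}.\tag{3.3}$$
Here the error terms are real, $\Lambda_\varepsilon\to+\infty$, $\chi_{j+d}=z\chi_j$ and $x_{j+d}=x_j+1$. The real arrays $A$ and $\kappa$ are $d$-periodic, and are respectively symmetric and antisymmetric.

To see this, take $f=f_0$ in (3.2) and erase loops. Each factor of $\det\mathbf g^f|_{K\setminus\{f\}}$ is a real sum over loops. The determinant is therefore real, is bounded in modulus by $D_f(K)$, and tends to $D_f(K)$. Moreover, a self-avoiding path between two of the $f_j$ has only two possible windings. For $0\le j\le l\le d$, dominated convergence gives
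$$\mathbf h^f(f_j)=(1-x_j+o(1))+z\,(x_j+o(1)),\qquad\mathbf g^f(f_j,f_l)=(g^+_{jl}+o(1))+z^{-1}(g^-_{jl}+o(1)),$$
where $g^\pm_{jl}$ are the contributions of the two windings to $g^f(f_j,f_l)$. This is (3.3), with $\chi_j=\mathbf h^f(f_j)$, $A=-g^f$ and $\kappa_{jl}=(x_l-x_j)g^f(f_j,f_l)-g^-_{jl}$.

The expansion is not unique. Multiplying $\chi_j$ by $1+(Y_j+\mathrm i\varepsilon Y'_j)/\Lambda_\varepsilon$, with $Y,Y'$ real and periodic, adds $Y_j+Y_l$ to $A_{jl}$ and $Y'_l-Y'_j$ to $\kappa_{jl}$. We may thus take $A_{jl}$ to be half the effective resistance between $f_j$ and $f_l$. The combinations
$$\kappa_{jlm}\equiv\kappa_{jl}+\kappa_{lm}+\kappa_{mj}=\lim_{\varepsilon\to0}\frac{\operatorname{Im}(\mathbf G_{jl}\mathbf G_{lm}\mathbf G_{mj})}{\varepsilon\,\mathbf G_{jj}^2}\tag{3.4}$$
do not depend on any choice.

### 3.3 A Pfaffian identity

Let $J=\{j_1<j_3<\dots<j_{2k-1}\}$ and $j_{2m}=j_{2m-1}+1$. The indices $j_1\le\dots\le j_{2k}$ mark $2k$ points on the boundary of the face $v$ of $\mathcal H$. They cut it into the $k$ edges of $J$ and $k$ *gaps*, some of which may be reduced to a vertex.

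Attach a variable $u_m$ to the gap that follows the point $2m$. For $1\le\alpha<\beta\le2k$, set
$$T=\sum_mu_m,\qquad u_{\alpha\beta}=\sum_{\alpha\le2m<\beta}u_m,\qquad x_{\alpha\beta}=x_{j_\beta}-x_{j_\alpha},$$
and write $A_{\alpha\beta},\kappa_{\alpha\beta}$ for $A_{j_\alpha j_\beta},\kappa_{j_\alpha j_\beta}$. For any expansion (3.3), we claim that
$$q(J)=-[\Lambda\,u_1\cdots u_k]\operatorname{Pf}M,\qquad M_{\alpha\beta}=(\Lambda-A_{\alpha\beta})(u_{\alpha\beta}-x_{\alpha\beta}T)+\kappa_{\alpha\beta}T.\tag{3.5}$$
Here $M$ is antisymmetric, $\Lambda$ is an indeterminate, and the brackets extract a coefficient.

*Step 1: path systems.* A path system is a family of vertex-disjoint self-avoiding paths that pairs the $2k$ points. Coinciding points are paired by a trivial path. By planarity, the pairing is noncrossing.

In the plane punctured at $v$, the path $\ell$ joining $\alpha<\beta$ is homotopic either to the boundary arc from $\alpha$ to $\beta$ or to the complementary arc. We call this the arc of $\ell$, and put $u(\ell)=u_{\alpha\beta}$ or $u_{\alpha\beta}-T$ accordingly. Up to a sign, $u(\ell)$ is the sum of the variables of the gaps in its arc.

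On a finite graph, with or without a Dirichlet boundary, the minors of $\mathbf G$ are given by
$$\det\mathbf G_{R,S}=\sum_{\text{disjoint paths }R\to S}\operatorname{sgn}\cdot\det\mathbf G|_K\prod_\ell w(\ell)z^{n(\ell)}.\tag{3.6}$$
Here $K$ is the set of vertices visited, and the sign is that of the induced bijection $R\to S$. This form of the all-minors theorem (see [9]) follows from Jacobi's identity, by splitting each permutation in the complementary minor of $\mathbf\Delta$ into paths and cycles.

Take real $u_m$ with $T=1$. Let $\Gamma$ be the Hermitian matrix with $\Gamma_{\alpha\beta}=z^{u_{\alpha\beta}}\mathbf G_{j_\alpha j_\beta}$ for $\alpha<\beta$. Expand $\operatorname{Pf}(\Gamma-\Gamma^{\mathrm t})$ over oriented pairings, and group the terms by their set of starting points. Each group is a minor, to which (3.6) applies. Since noncrossing pairings have Pfaffian sign $+1$,
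$$\operatorname{Pf}(\operatorname{Im}\Gamma)=\sum_{\text{systems}}\det\mathbf G|_K\prod_\ell w(\ell)\sin\big(\varepsilon u(\ell)\big).$$

With $f=f_{j_1}$, we have $\det\mathbf G|_K=\mathbf G(f,f)\det\mathbf g^f|_{K\setminus\{f\}}$. The last determinant is bounded by $D_f(K)\le\prod_\ell D_f(\ell)$, and $\prod_\ell w(\ell)D_f(\ell)$ is summable by Section 3.1. We may therefore pass to infinite volume, and then let $\varepsilon\to0$:
$$\lim_{\varepsilon\to0}\frac{\operatorname{Pf}(\operatorname{Im}\Gamma)}{\varepsilon^k\,\mathbf G(f,f)}=\Pi(u)\equiv\sum_{\text{systems}}D_f(K)\prod_\ell w(\ell)\,u(\ell).\tag{3.7}$$

*Step 2: the limit.* By (3.3), $\varepsilon^{-1}\operatorname{Im}\Gamma=\Lambda_\varepsilon V^\varepsilon+N^\varepsilon$, where
$$V^\varepsilon_{\alpha\beta}\to u_{\alpha\beta}-x_{\alpha\beta},\qquad N^\varepsilon_{\alpha\beta}\to\kappa_{\alpha\beta}-A_{\alpha\beta}(u_{\alpha\beta}-x_{\alpha\beta}).$$
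The matrix $V^\varepsilon$ is the imaginary part of a rank-one Hermitian matrix, so it has rank at most two. The Pfaffian is thus affine in $\Lambda_\varepsilon$. As $\mathbf G(f,f)\sim\Lambda_\varepsilon\to\infty$, the limit (3.7) equals $[\Lambda]\operatorname{Pf}M$. Both sides are homogeneous polynomials of degree $k$ in $u$, so they agree for all $T$.

*Step 3: the multilinear coefficient.* Suppose that a system contributes to $[u_1\cdots u_k]\Pi$. Consider a path whose arc has $2m$ marked points in its interior. It encloses $m$ other paths, whose arcs are nested in its own.

These $m+1$ paths must supply $m+1$ distinct variables, all belonging to gaps of that arc. The arc consists of $2m+1$ intervals, alternately gaps and edges of $J$, so it must begin and end with a gap. This holds for every path of the system. If $m\ge1$, the path issuing from the first interior point would have an arc beginning with an edge of $J$, a contradiction.

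Every arc is therefore a single gap. Adding the edges of $J$ to such systems gives exactly the cycles in (3.1). For each of them $\prod_\ell u(\ell)=-u_1\cdots u_k$, the sign coming from the last gap. This proves (3.5).

### 3.4 Special cases

For $k=1$, formula (3.5) reads $q(\{j\})=x_{j+1}-x_j$. For $k=2$, with $y=\frac12-x$ and subscripts referring to the four marked points,
$$\begin{aligned}q(J)={}&2x_{12}x_{34}(A_{12}+A_{34})+(\tfrac12-2y_{13}y_{24})(A_{13}+A_{24})-(\tfrac12-2y_{14}y_{23})(A_{14}+A_{23})\\&+2(x_{12}\kappa_{34}+x_{34}\kappa_{12}+y_{13}\kappa_{24}+y_{24}\kappa_{13}-y_{14}\kappa_{23}-y_{23}\kappa_{14}).\end{aligned}\tag{3.8}$$

Consecutive edges require only a determinant. Apply (3.6) with rows $j=1,\dots,k$ and columns $l=k+1,2,\dots,k$. All paths are then trivial except the one from $f_1$ to $f_{k+1}$, and the imaginary part selects its clockwise winding. The same limits as above yield
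$$q(\{1,\dots,k\})=[\Lambda]\,\big(x_{k+1}-x_1-\partial_t\big)\det\big(\Lambda-A_{jl}+t\kappa_{jl}\big)\Big|_{t=0}.\tag{3.9}$$

## 4 Isoradial graphs

Tile the plane by rhombi with unit sides and with angles bounded away from $0$ and $\pi$, and colour the vertices alternately black and white. The diagonals joining black vertices form an *isoradial graph*. An edge has the critical conductance $\tan\theta$, where $2\theta$ is the angle of its rhombus at its endpoints [17]. The other diagonals form the dual graph $\mathcal H$, which is recurrent by the Nash-Williams criterion.

This class contains aperiodic graphs, such as those built on Penrose tilings. After a global rescaling, it also contains the square, triangular and hexagonal lattices with an arbitrary conductance in each edge direction.

### 4.1 The height distribution

Let $\theta_1,\dots,\theta_d$ be the half-angles at $v$. Then $f_j=v+e^{2\pi\mathrm ix_j}$ with $x_{j+1}-x_j=\theta_j/\pi$. We prove in the appendix that, for $x=x_l-x_j\in[0,1]$,
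$$\mathbf G_{jl}=\frac{z^{-x}}{2\sin(\varepsilon/2)}\Big[1+\mathrm i\tan(\pi x)\big(1-z^{x-1/2}\big)\Big],\tag{4.1}$$
the value at $x=\frac12$ being defined by continuity. This has the form (3.3), with $\chi_j=z^{x_j}$, $\Lambda_\varepsilon=1/(2\sin\frac\varepsilon2)$ and
$$A_{jl}=A(x)\equiv(\tfrac12-x)\tan\pi x,\qquad\kappa_{jl}=\tfrac12(\tfrac12-x)A(x),\qquad A(\tfrac12)=\tfrac1\pi.\tag{4.2}$$
Substituting in (3.5) gives our main result.

**Theorem.** *At any vertex $v$ of an isoradial graph with bounded angles, the infinite-volume law of the height is given by (2.2), with $c_j=\tan\theta_j$ and, for $|J|=k$,*
$$q(J)=-[\Lambda\,u_1\cdots u_k]\operatorname{Pf}\Big(\Lambda\,(u_{\alpha\beta}-x_{\alpha\beta}T)+A(x_{\alpha\beta})\Big(\frac{1+2x_{\alpha\beta}}4\,T-u_{\alpha\beta}\Big)\Big)_{1\le\alpha<\beta\le2k}.\tag{4.3}$$
*In particular, it depends only on $\theta_1,\dots,\theta_d$.*

### 4.2 Mean height and vertices of degree three

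Write $\vartheta_j=\theta_j/\pi$, so that $q(\{j\})=\vartheta_j$. With subscripts now referring to faces, and $y_{jl}=\frac12-x_l+x_j$, formula (3.8) becomes
$$\begin{aligned}q(\{j,l\})={}&\vartheta_l(\tfrac12+\vartheta_j)A_{j,j+1}+\vartheta_j(\tfrac12+\vartheta_l)A_{l,l+1}\\&+(\tfrac12-y_{jl}\,y_{j+1,l+1})(A_{jl}+A_{j+1,l+1})-(\tfrac12-y_{j,l+1}\,y_{j+1,l})(A_{j,l+1}+A_{j+1,l}).\end{aligned}\tag{4.4}$$

Sum this over all pairs of edges. For nonadjacent faces, $A_{jl}$ receives four contributions from the second line. They add up to
$$-y_{jl}\,(y_{j+1,l+1}+y_{j-1,l-1}-y_{j+1,l-1}-y_{j-1,l+1})=0.$$
For $l=j+1$, one of the four is missing, which leaves $\frac14+\vartheta_j^2$. The first line adds $(1-\vartheta_j)(\frac12+\vartheta_j)$. Hence
$$\sum_{j<l}q(\{j,l\})=\sum_j\big(\tfrac34+\tfrac12\vartheta_j\big)A(\vartheta_j).$$
By (2.2), $\mathbb E[C_v-\eta_v]$ equals this sum plus $\frac12\sum_jc_j\vartheta_j$, and so
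$$\mathbb E\,\eta_v=\sum_{j=1}^d\tan\theta_j\Big(\frac58+\frac{\theta_j^2}{2\pi^2}\Big).\tag{4.5}$$

For $d=3$, put $A_j=A(\vartheta_j)$. Up to permutations, the whole distribution is then determined by
$$\begin{aligned}q(\{1,2\})&=(\tfrac14+\tfrac12\vartheta_1+\vartheta_2)A_1+(\tfrac14+\vartheta_1+\tfrac12\vartheta_2)A_2-(\tfrac34-\tfrac12\vartheta_3)A_3,\\q(\{1,2,3\})&=2(A_1A_2+A_2A_3+A_3A_1)-A_1^2-A_2^2-A_3^2.\end{aligned}\tag{4.6}$$
This covers the hexagonal lattice with any three conductances.

### 4.3 Regular vertices

Suppose that all $\theta_j$ equal $\pi/d$. The probabilities $\mathbb P_a$ then depend on $d$ only, whatever the rest of the graph, and (4.5) gives
$$\mathbb E\,h_v=\frac{5d}8+\frac12+\frac1{2d}.$$
For $d=3,4,6$, these are the known values $61/24$, $25/8$ and $13/3$.

Formula (4.3) is homogeneous of degree $k-1$ in the values of $A$. Furthermore, $A(m/d)/\tan(\pi/d)$ lies in $\mathbb Q(\cos\frac{2\pi}d)$ unless $m=d/2$. It follows that:

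- for odd $d$, all $\mathbb P_a$ belong to $\mathbb Q(\cos\frac{2\pi}d)$;
- for even $d$, they are polynomials over this field in $\frac1\pi\cot\frac\pi d$, of degree at most $d-1$.

For $d=3$, (4.6) gives $S_2=11/24$ and $S_3=1/12$. Hence $(\mathbb P_1,\mathbb P_2,\mathbb P_3)=(\frac1{12},\frac7{24},\frac58)$, as in [10]. The case $d=4$ is recovered in Section 5.

For $d=6$, let $\rho=\sqrt3/\pi$. There are three classes of triples $J$, with cyclic spacings $(1,1,4)$, $(1,2,3)$, $(2,2,2)$ and multiplicities $6$, $12$, $2$. The corresponding values of $c^{-2}q(J)$ are
$$\frac5{18}-\frac\rho3,\qquad\frac{167}{2592}-\frac{53\rho}{216}+\frac{\rho^2}2,\qquad-\frac{139}{1728}+\frac{25\rho}{36}-\frac{3\rho^2}4.$$
Thus $S_3=\frac{1969}{864}-\frac{32}9\rho+\frac92\rho^2$. As a check, this equals $10\mathbb P_1+6\mathbb P_2+3\mathbb P_3+\mathbb P_4$ computed from the triangular probabilities of [10].

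The case $d=5$ occurs at the five-fold vertices of Penrose tilings. Here $S_2=51/40$ and $S_5=1/16$. The values of $c^{1-k}q(J)$ for the five consecutive triples, the five other triples and the five quadruples are respectively
$$\frac{150-23\sqrt5}{1000},\qquad\frac{246+47\sqrt5}{4000},\qquad\frac{355-26\sqrt5}{4000}.$$
Equation (2.3) then yields
$$(\mathbb P_1,\dots,\mathbb P_5)=\frac1{800}\big(50,\ 155-26\sqrt5,\ 81+33\sqrt5,\ 193+12\sqrt5,\ 321-19\sqrt5\big).\tag{4.7}$$

## 5 The kagome lattice

The kagome lattice with unit conductances is not covered by the theorem, but Section 3 applies to it. Its dual is the dice lattice. Around a site $v$, let $f_1,f_3$ be the two hexagons and $f_2,f_4$ the two triangles. The four edges at $v$ are equivalent by symmetry, so we may take $x_j=j/4$.

Eliminating the vertices of degree three from the dice lattice leaves a triangular lattice with conductance $2/3$. From the triangular Green function (tabulated in [10]), its resistances are $1/2$ between first neighbours and $3\rho-1$ between second neighbours, where again $\rho=\sqrt3/\pi$.

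A unit current injected at an eliminated vertex amounts to a current $1/3$ at each of its neighbours, with an extra resistance $1/3$. The resistances on the dice lattice are therefore
$$R_{13}=\tfrac12,\qquad R_{12}=\tfrac13+\tfrac13\cdot\tfrac12=\tfrac12,\qquad R_{24}=\tfrac23+\tfrac19(3\rho-1).$$
We thus take $A_{j,j+1}=\frac14$, together with
$$b\equiv A_{13}=\frac14,\qquad b'\equiv A_{24}=\frac{5+3\rho}{18}.$$

The half-turn about $v$ and (3.4) give $\kappa_{123}=\kappa_{341}$ and $\kappa_{234}=\kappa_{412}$. Also $\kappa_{123}+\kappa_{341}=\kappa_{234}+\kappa_{412}$, because both sides equal $\sum_j\kappa_{j,j+1}$. The four numbers are therefore equal. They determine $\kappa_{jl}$ up to the freedom noted in Section 3.2, so we can choose $\kappa_{j,j+1}=\kappa$ and $\kappa_{j,j+2}=0$.

By (3.8), $q(J)$ equals $\frac14-\frac b2+2\kappa$ or $\frac14-\frac{b'}2+2\kappa$ for adjacent edges, each value occurring twice. It equals $\frac{b+b'}2-\frac14+2\kappa$ for opposite edges. Using (3.9) for triples and for the full set, we find
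$$S_2=\tfrac12+12\kappa,\qquad S_3=3bb'+8\kappa(1-b-b'),\qquad S_4=2bb'(1-b-b').\tag{5.1}$$
The same formulas hold at a regular isoradial vertex of degree four, where $b=b'=1/\pi$ and $\kappa=1/32$. They then reproduce the square lattice probabilities, for example $\mathbb P_2=\frac14-\frac1{2\pi}-\frac3{\pi^2}+\frac{12}{\pi^3}$.

On the kagome lattice, Kassel and Wilson [13] proved that the mean of $h_v-1$ is $13/6$. Hence $S_2=5/6$ and $\kappa=1/36$, and (2.3) gives
$$\begin{aligned}\mathbb P_1&=\frac{85+21\rho-18\rho^2}{1296}\simeq0.0703,&\qquad\mathbb P_2&=\frac{151+51\rho+54\rho^2}{1296}\simeq0.1509,\\\mathbb P_3&=\frac{523-165\rho-54\rho^2}{1296}\simeq0.3207,&\qquad\mathbb P_4&=\frac{537+93\rho+18\rho^2}{1296}\simeq0.4581.\end{aligned}\tag{5.2}$$
A closed form for $\mathbb P_1$ was derived in [15]. The other three values appear to be new.

## 6 Discussion

Heights above the minimum are nonlocal observables of the spanning tree. On an isoradial graph, their distribution nevertheless depends only on the rhombi touching the site, and the full-plane results of [7–10] are the cases $d=3,4,6$ of (4.3). On these lattices, the powers of $1/\pi$ all come from the value $A(\frac12)$, which occurs when two faces are diametrically opposite around the site. The hexagonal lattice has no such pair, which is why its probabilities are rational.

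We have not addressed multisite correlations, nor the half-plane asymptotics of [10]. Formula (3.5) does hold on finite planar graphs, so it reduces boundary effects to the behaviour of the three arrays $x$, $A$ and $\kappa$. The counterexamples of [14] show that, on general isoradial graphs, the resulting corrections cannot always have the form found on the regular lattices.

## A The Green function of an isoradial graph

We prove (4.1) by constructing a bounded solution of $\mathbf\Delta\mathbf G=\delta_{f_j}$. Throughout, $\sigma=\varepsilon/2\pi\in(0,1)$.

### A.1 Discrete exponentials

We use the following standard facts about rhombus tilings [17,18]. A *track* is a maximal chain of rhombi glued along parallel sides, and it separates the plane into two parts. Any two vertices are joined by a path along rhombus sides whose steps, viewed as unit vectors, lie in an open half-plane. Such a path crosses once each track that separates its endpoints, and crosses no other track.

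For a vertex $p$ of the tiling, the discrete exponential is
$$E_p(\lambda)=\prod_\xi\frac{\lambda+\xi}{\lambda-\xi},$$
where the product runs over the steps of any path from $v$ to $p$. Consider a rhombus with diagonal $pp'$ and half-angle $\theta$ at $p$. Let $p_L,p_R$ be its other corners, to the left and right of $p\to p'$. Direct substitution shows that $F(p)=E_p(\lambda)$ satisfies
$$\tan\theta\,\big(F(p)-F(p')\big)=\mathrm i\,\big(F(p_L)-F(p_R)\big).\tag{A.1}$$

Write $f_j=v+\xi_0$ with $\xi_0=e^{\mathrm i\varphi}$ and $\varphi=2\pi x_j$. Let $o$ be the midpoint of the side $vf_j$, let $\tau$ be the track through $o$, and set $r_p(\lambda)=E_p(\lambda)/(\lambda+\xi_0)$.

Exactly one of $v,f_j$ is separated from $p$ by $\tau$. Let $\xi_1,\dots,\xi_n$ be the steps of a path as above from that vertex to $p$, numbered so that $\xi_1=\pm\xi_0$ is the step across $\tau$. In both cases,
$$r_p(\lambda)=\frac1{\lambda-\xi_1}\prod_{m=2}^n\frac{\lambda+\xi_m}{\lambda-\xi_m},\qquad p-o=\tfrac12\xi_1+\sum_{m=2}^n\xi_m.\tag{A.2}$$
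The poles of $r_p$ thus span a convex cone of angle less than $\pi$ that contains $p-o$. A choice of $\arg(p-o)$ fixes a branch of $\lambda^{\sigma-1}$ on this cone, and we define
$$F(p)=\sum_{\text{poles of }r_p}\operatorname{Res}\ \lambda^{\sigma-1}r_p(\lambda).\tag{A.3}$$
This function is multiplied by $z$ after a turn around $o$. The point $o$ lies in the face $v$ of $\mathcal H$, so $F$ has the required monodromy.

### A.2 Laplacian and boundedness

For each rhombus, the poles attached to its four corners lie in a common closed half-plane. If the rhombus is not in $\tau$, one corner lies beyond both of its tracks, as seen from $o$, and has all the poles of the other three. If it is in $\tau$, the poles are $\pm\xi_0$ and steps along $\tau$, and the latter all lie on one side of $\mathbb R\xi_0$.

By (A.2), this half-plane also contains the rhombus translated by $-o$. A single branch and a single contour can therefore be used in (A.3) for all four corners, and $F$ inherits (A.1).

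Sum (A.1) over the rhombi around a vertex $p$ of $\mathcal H$. The right-hand side telescopes, so $\mathbf\Delta F(p)=0$ for $p\ne f_j$. Around $f_j$, the sum starts at $v$ with argument $\varphi-\pi$ and ends at $v$ with argument $\varphi+\pi$. Since $r_v=1/(\lambda+\xi_0)$,
$$\mathbf\Delta F(f_j)=\mathrm i\big(e^{\mathrm i(\sigma-1)(\varphi+\pi)}-e^{\mathrm i(\sigma-1)(\varphi-\pi)}\big)=2\sin(\pi\sigma)\,e^{\mathrm i(\sigma-1)\varphi}.$$

To bound $F(p)$, choose a unit vector $\nu$ with $\operatorname{Re}(\xi_m\bar\nu)>0$ for all $m$. On the ray $\lambda=-t\nu$, formula (A.2) gives $|r_p(\lambda)|\le(1+t^2)^{-1/2}$. A keyhole contour along this ray yields
$$|F(p)|\le\frac1\pi\int_0^\infty\frac{t^{\sigma-1}}{\sqrt{1+t^2}}\,\mathrm dt<\infty,$$
uniformly in $p$. By the uniqueness shown in Section 3.2,
$$\mathbf G(p,f_j)=\frac{e^{-\mathrm i(\sigma-1)\varphi}}{2\sin\pi\sigma}\,F(p).$$

### A.3 Values around the site

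Take $p=f_l=v+\xi$, with $\xi=e^{\mathrm i(\varphi+2\pi x)}$ and $0<x<1$. Then
$$r_p(\lambda)=\frac{\lambda+\xi}{(\lambda-\xi)(\lambda+\xi_0)},$$
and its poles have arguments $\varphi+2\pi x$ and $\varphi+\pi$. The two residues give
$$\mathbf G_{lj}=\frac{(1-\mathrm i\tan\pi x)\,z^x+\mathrm i\tan(\pi x)\,z^{1/2}}{2\sin\pi\sigma}.$$
At $x=\frac12$ the poles merge, and the contour integral is the limit of this expression. The formula also holds at $x=0$, where $r_p=1/(\lambda-\xi_0)$, and at $x=1$ by monodromy. Taking the complex conjugate proves (4.1).
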